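\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sh}{Sh}

\title[Extension-lifting Tilings]{Extension-lifting Tilings for Oriented Matroids and Strong Maps}
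\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backman, Santos and Yuen associated to a generic lifting and a generic extension of an oriented matroid a bijection between bases and compatible orientations. We extend it, by an explicit rule, to a bijection between all subsets and all orientations that tiles the cube, and that matches independent sets and spanning sets with the orientations compatible with the lifting and with the extension, respectively.

We then replace the oriented matroid by a strong map. The enumerative statement holds for every strong map, and it characterizes liftings and extensions. The tiling exists whenever the strong map factors, but not in general. From this failure we obtain an ample class with no representation map, which answers a question of Chalopin, Chepoi, Moran and Warmuth.
\end{abstract}

\maketitle
\tableofcontents

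\section{Introduction}

A graph has as many orientations as spanning subgraphs, and the two families can be matched so that trees, forests and connected subgraphs correspond to natural classes of orientations. The geometric bijections of Backman, Baker and Yuen \cite{BBY} do this for spanning trees, and they have been generalized in two directions. Backman, Santos and Yuen \cite{BSY} passed to all oriented matroids, but only for bases. Ding \cite{Ding1,Ding2} passed to all subsets, but only for regular matroids. In this paper we treat all subsets of all oriented matroids, and then study how far the result extends to strong maps.

\subsection{Main results and idea of proof}

Let $M$ be an oriented matroid on $E$. A \emph{circuit signature} $\sigma$ chooses a signed circuit $\sigma(C)$ on each circuit $C$, and a \emph{cocircuit signature} $\sigma^*$ does the same for cocircuits. We speak of \emph{lifting} and \emph{extension} signatures when they come from a generic single-element lifting and extension. An \emph{orientation} $\Ocal\in\{+,-\}^E$ is \emph{$\sigma$-compatible} if no $-\sigma(C)$ conforms to it. We write $\Acal(\sigma)$ for the set of these orientations, and define $\Acal(\sigma^*)$ likewise.

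For a basis $B$, the orientation $\beta(B)$ gives each $e\notin B$ its sign in the chosen fundamental circuit, and each $e\in B$ its sign in the chosen fundamental cocircuit. The main theorem of \cite{BSY} says that, for a lifting signature and an extension signature, $\beta$ is a bijection from the bases to $\Acal(\sigma)\cap\Acal(\sigma^*)$.

To extend $\beta$, fix a linear order on $E$. The \emph{greedy basis} $\gr(X)$ of $X\subseteq E$ consists of the elements of $X$ not spanned by the smaller elements of $X$. Let $S\subseteq E$ and $e\in E$. Exactly one of two cases occurs.
\begin{itemize}
\item $S\sm e$ spans $e$ in $M$. Then let $C$ be the circuit in $\gr(S\sm e)\cup e$.
\item $E\sm(S\cup e)$ spans $e$ in $M^*$. Then let $D$ be the cocircuit in $\gr^*(E\sm(S\cup e))\cup e$, where $\gr^*$ is the greedy basis in $M^*$.
\end{itemize}

\begin{definition}\label{def:beta}
The orientation $\bb(S)$ is given, in the first and in the second case respectively, by
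\[
\bb(S)(e)=\begin{cases}\phantom{-}\sigma(C)(e)&\text{if }e\notin S,\\-\sigma(C)(e)&\text{if }e\in S,\end{cases}
\qquad
\bb(S)(e)=\begin{cases}\phantom{-}\sigma^*(D)(e)&\text{if }e\in S,\\-\sigma^*(D)(e)&\text{if }e\notin S.\end{cases}
\]
\end{definition}

A map $\psi$ from a family of subsets of $E$ to orientations is \emph{non-clashing} if, whenever $S\neq T$, the orientations $\psi(S)$ and $\psi(T)$ differ at some element of $S\triangle T$. A \emph{tiling} is a non-clashing map defined on all subsets. It is in particular a bijection. To explain the name, attach to $S$ the half-open face of $[-1,1]^E$ given by $x_e=\psi(S)(e)$ for $e\notin S$ and $x_e\neq-\psi(S)(e)$ for $e\in S$. These cells are disjoint and contain $\sum_S2^{|S|}=3^{|E|}$ open faces, so they partition the cube.

\begin{maintheorem}\label{thm:A}
Let $\sigma$ be a lifting signature and $\sigma^*$ an extension signature of an oriented matroid $M$. Then $\bb$ is a tiling. Moreover, $\bb(S)$ is $\sigma$-compatible if and only if $S$ is independent, and it is $\sigma^*$-compatible if and only if $S$ is spanning.
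\end{maintheorem}

Since $\bb=\beta$ on bases, this contains the main theorem of \cite{BSY}. The proof needs only orthogonality and covector elimination. Oriented matroid programming, used for surjectivity in \cite{BSY}, is avoided because an injection from subsets to orientations is automatically onto.

For example, take the triangle, with chosen circuit $(+,+,+)$ and chosen cocircuits $(+,-,0)$, $(+,0,-)$, $(0,+,-)$. Then:
\[
\begin{array}{c|cccccccc}
S&\emptyset&1&2&3&12&13&23&123\\\hline
\bb(S)&{-}{+}{+}&{+}{-}{+}&{-}{-}{+}&{-}{+}{-}&{+}{+}{+}&{+}{+}{-}&{+}{-}{-}&{-}{-}{-}
\end{array}
\]

The circuits and the cocircuits need not come from the same oriented matroid. Let $M\to N$ be a \emph{strong map}, meaning that $M$ and $N$ have the same ground set and every covector of $N$ is a covector of $M$. Let $\Bcal(M,N)$ be the family of sets that are independent in $M$ and spanning in $N$.

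\begin{maintheorem}\label{thm:B}
Let $M\to N$ be a strong map, $\sigma$ any circuit signature of $M$, and $\sigma^*$ any cocircuit signature of $N$. Then
\[
|\Acal(\sigma)\cap\Acal(\sigma^*)|\le|\Bcal(M,N)|,
\]
with equality if and only if $\sigma$ is a lifting signature and $\sigma^*$ is an extension signature.
\end{maintheorem}

Call a tiling $\psi$ \emph{adapted} to $(\sigma,\sigma^*)$ if it maps the independent sets of $M$ onto $\Acal(\sigma)$ and the spanning sets of $N$ onto $\Acal(\sigma^*)$. Say that $M\to N$ \emph{tiles} if every pair of a lifting signature of $M$ and an extension signature of $N$ has an adapted tiling. Theorems~\ref{thm:A} and~\ref{thm:B} suggest that every strong map tiles. This is false. Recall that $M\to N$ \emph{factors} if $M=K\sm P$ and $N=K/P$ for some oriented matroid $K$ on a set $E\sqcup P$.

\begin{maintheorem}\label{thm:C}\hfill
\begin{enumerate}
\item Every strong map that factors tiles.
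\item Let $M\to N$ be a strong map between uniform realizable oriented matroids whose ranks differ by two. Then all series-parallel extensions of $M\to N$ tile if and only if $M\to N$ factors.
\item Some strong map between realizable oriented matroids does not tile.
\end{enumerate}
\end{maintheorem}

In (2), the same series and parallel extensions are applied to $M$ and to $N$. The idea is that a tiling of a large extension, restricted to a random copy of $E$, no longer sees the signatures. What remains of it is an oriented matroid between $M$ and $N$.

This obstruction settles a problem on \emph{ample} (or lopsided) classes; see Section~\ref{sec:prelim} for the definitions. Chalopin, Chepoi, Moran and Warmuth \cite{CCMW} proved that maximum classes have representation maps, and asked whether all ample classes do.

\begin{maintheorem}\label{thm:D}
There is an ample class with no representation map.
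\end{maintheorem}

\subsection{Connections with Other Works}

The closest predecessor of Theorem~\ref{thm:A} is due to Ding. For regular matroids he extended $\beta$ to all subsets, with the same two specializations, first for acyclic signatures \cite{Ding1} and then for triangulating ones \cite{Ding2}. The half-open decomposition of the cube comes from \cite{Ding1}. His construction goes through circuit-cocircuit reversal classes. These are equinumerous with the bases only for regular matroids \cite{GY}, and he points out in \cite{Ding1} that this is an obstacle already in the realizable case. Our rule is a different one, and we do not treat the dissecting atlases of \cite{Ding2}. The refined active bijection of Gioan and Las Vergnas \cite{GLV} also matches subsets with orientations in any oriented matroid, but its input is an order and a reference orientation rather than a pair of signatures.

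The non-clashing condition is the characterization of unique sink orientations of cubes by Szab\'o and Welzl \cite{SW}. G\"artner and Schurr \cite{GS} obtain such an orientation from any linear program by a strictly convex quadratic perturbation. Definition~\ref{def:beta} was suggested by giving widely separated weights to the terms of such a perturbation. Marc \cite{Marc} uses oriented matroid programs to construct compression schemes for topes of affine oriented matroids, a setting that corresponds to one signature at a time.

For $M=N$, Theorem~\ref{thm:B} shows that if $\beta$ is a bijection onto the compatible orientations for a single pair $(\sigma,\sigma^*)$, then the pair comes from a lifting and an extension. The characterization in \cite{BSY} tests $\sigma$ against all lexicographic $\sigma^*$. Theorem~\ref{thm:B} is an analogue of Las Vergnas' count of the orientations that are acyclic in $M$ and totally cyclic in $N$ \cite{LV1}, and we prove it by the classical deletion-contraction method.

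Strong maps that do not factor were found by Richter-Gebert \cite{RG}, and realizable ones by Wu \cite{Wu}, whose example we use. The pigeonhole step in the proof of Theorem~\ref{thm:D} is modelled on the way Duval, Goeckner, Klivans and Martin \cite{DGKM} turn a relative counterexample to the partitionability conjecture into an absolute one.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects the known facts that we need. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:C} in Section~\ref{sec:factor}, and Theorem~\ref{thm:D} in Section~\ref{sec:ample}.

\section{Preliminaries}\label{sec:prelim}

Our reference for oriented matroids is \cite{BLSWZ}. A sign vector $X$ \emph{conforms} to $\Ocal$ if they agree on the support $\underline X$. We write $\cl(S)$ for the closure of $S$, $\cyc(S)$ for the union of the circuits in $S$, and $C(I,e)$ for the circuit in $I\cup e$ when $I$ is independent and $e\in\cl(I)\sm I$. There is a strong map $M\to N$ if and only if every signed circuit of $M$ is a vector of $N$. In that case $N^*\to M^*$ is a strong map, deleting or contracting an element on both sides gives a strong map, and every spanning set of $M$ spans $N$.

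\begin{definition}
A circuit signature $\sigma$ of $M$ is a \emph{lifting signature} if there is an oriented matroid $\widetilde M$ on $E\sqcup g$, with $g$ not a loop and $\widetilde M/g=M$, in which every $(\sigma(C),+)$ is a signed circuit. An \emph{extension signature} of $M$ is a lifting signature of $M^*$.
\end{definition}

Such signatures always exist, for instance the lexicographic ones. The lifting $\widetilde M$ has no loops, and by \cite[Lemma 3.3]{BSY}
\begin{equation}\label{eq:tope}
\Ocal\in\Acal(\sigma)\iff(\Ocal,-)\text{ is a tope of }\widetilde M.
\end{equation}

Call three sign vectors \emph{cyclic} on elements $1,2,3$ if, up to reorientation, their restrictions to these elements are $(0,+,-)$, $(-,0,+)$ and $(+,-,0)$.

\begin{lemma}[Las Vergnas \cite{LV2}, see {\cite[Theorem 7.1.8]{BLSWZ}}]\label{lem:LV}
A circuit signature fails to be a lifting signature if and only if there are bases $X\cup1$, $X\cup2$, $X\cup3$ such that the three chosen circuits in $X\cup\{1,2,3\}$ are cyclic on $1,2,3$. Dually, a cocircuit signature fails to be an extension signature if and only if there are bases $R\cup\{2,3\}$, $R\cup\{1,3\}$, $R\cup\{1,2\}$ such that the chosen cocircuits vanishing on $R\cup1$, $R\cup2$, $R\cup3$ are cyclic on $1,2,3$.
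\end{lemma}

\begin{lemma}[Santos {\cite[Lemma 1.10]{Santos}}]\label{lem:Santos}
Let $p$ be an element of $K$ and $\sigma^*$ an extension signature of $K/p$. Sign the cocircuits of $K$ that contain $p$ so that $p$ is positive, and the others by $\sigma^*$. This is an extension signature of $K$, and contracting $p$ in the corresponding extension gives the extension of $K/p$ defined by $\sigma^*$.
\end{lemma}

A class $\Kcal\subseteq\{+,-\}^E$ \emph{shatters} $S$ if its restriction $\Kcal|_S$ is all of $\{+,-\}^S$. Let $\Sh(\Kcal)$ be the family of shattered sets. Pajor's inequality says that $|\Kcal|\le|\Sh(\Kcal)|$, and $\Kcal$ is \emph{ample} if equality holds. Restrictions of an ample class are ample, and so are its intersections with faces of the cube; see \cite[Section 3]{CCMW} for these facts. Following \cite{KW,CCMW}, a \emph{representation map} of an ample class is a bijection $\rho:\Kcal\to\Sh(\Kcal)$ such that any two members $c\neq c'$ differ somewhere on $\rho(c)\cup\rho(c')$. The next lemma is essentially in \cite{CCMW}; we include a proof.

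\begin{lemma}\label{lem:faces}
Let $\rho$ be a representation map of an ample class $\Kcal$.
\begin{enumerate}
\item If $Q$ is a face of the cube with set of free coordinates $F$, then $c\mapsto\rho(c)\cap F$ is a representation map of $\Kcal\cap Q$.
\item The map $\rho^{-1}$ is non-clashing.
\item Every orientation that agrees with $c\in\Kcal$ outside $\rho(c)$ is in $\Kcal$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq E$, the members with $\rho(c)\subseteq U$ have distinct restrictions to $U$, and their number is $|\Sh(\Kcal|_U)|=|\Kcal|_U|$. So each element of $\Kcal|_U$ is the restriction of exactly one of them. Take $U=(E\sm F)\cup F'$ with $F'\subseteq F$. It follows that the number of $c\in\Kcal\cap Q$ with $\rho(c)\cap F\subseteq F'$ is $|(\Kcal\cap Q)|_{F'}|$, which is the number of subsets of $F'$ shattered by $\Kcal\cap Q$. By M\"obius inversion, $c\mapsto\rho(c)\cap F$ is a bijection onto $\Sh(\Kcal\cap Q)$. Members of $Q$ agree outside $F$, so (1) follows. For (2), apply (1) to the smallest face containing two given members. For (3), apply it to the face through $c$ with $F=\rho(c)$.
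\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:main}

\subsection{The tiling}

Let $\sigma$ and $\sigma^*$ be as in Theorem~\ref{thm:A}. Definition~\ref{def:beta} is self-dual: $\bb(S)$ does not change if $(M,\sigma,\sigma^*,S)$ is replaced by $(M^*,\sigma^*,\sigma,E\sm S)$. We first describe $\bb(S)$ by vectors and covectors. Note that if $I=\gr(S)$ and $h\in S\sm I$, then $h$ is the largest element of $C(I,h)$.

\begin{lemma}\label{lem:X}
Let $I=\gr(S)$, let $h_1<\dots<h_k$ be the elements of $S\sm I$, and put $C_i=C(I,h_i)$. Then the vector
\[
X_S=(-\sigma(C_1))\circ\dots\circ(-\sigma(C_k))
\]
has support $\cyc(S)$ and conforms to $\bb(S)$. Dually, some covector $X_S^*$ with support $E\sm\cl(S)$ conforms to $\bb(S)$.
\end{lemma}

\begin{proof}
An element of $S$ lying in no $C_i$ is a coloop of $M|_S$, which gives the support. Let $e\in\cyc(S)$ and let $i$ be least with $e\in C_i$. It suffices to show that $C_i\sm e\subseteq\gr(S\sm e)$. Clearly $I\sm e\subseteq\gr(S\sm e)$, so we are done if $e=h_i$. Otherwise $I\sm e$ spans $h_1,\dots,h_{i-1}$ but not $h_i$. Hence the smaller elements of $S\sm e$ do not span $h_i$, and $h_i\in\gr(S\sm e)$.
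\end{proof}

Since $I\cup g$ is independent in $\widetilde M$, we can fix a covector $Y_S$ of $\widetilde M$ that vanishes on $I=\gr(S)$ and has $Y_S(g)=-$.

\begin{lemma}\label{lem:Y}
Every circuit $C$ has an element $e$ with $Y_S(e)=\sigma(C)(e)$. In particular, $Y_S(e)=\sigma(C(I,e))(e)$ for $e\in\cl(S)\sm I$, and $Y_S$ agrees with $\bb(S)$ on $\cl(S)\sm S$.
\end{lemma}

\begin{proof}
The covector $Y_S$ is orthogonal to $(\sigma(C),+)$, and they have opposite signs at $g$.
\end{proof}

\begin{proposition}\label{prop:cube}
If $S$ is dependent, then $\bb(S)\notin\Acal(\sigma)$. If $S$ is independent, then every orientation that agrees with $\bb(S)$ outside $S$ is in $\Acal(\sigma)$.
\end{proposition}

\begin{proof}
If $S$ is dependent, then $-\sigma(C_1)$ conforms to $\bb(S)$. Let $S$ be independent, and suppose that $-\sigma(C)$ agrees with $\bb(S)$ on $C\sm S$. Orthogonality with $X_S^*$ forces $C\subseteq\cl(S)$. Then $Y_S$ vanishes on $C\cap S$ and equals $-\sigma(C)$ on $C\sm S$, contrary to Lemma~\ref{lem:Y}.
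\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:cube} and its dual, it remains to show that $\bb$ is non-clashing. Suppose that $S\neq T$ and that $\bb(S)$ and $\bb(T)$ have the same restriction $\Ocal$ to $S\triangle T$. Put $I=\gr(S)$ and $J=\gr(T)$. Eliminating $g$ between $Y_S$ and $-Y_T$ gives a covector $Z$ of $M$ such that
\begin{equation}\label{eq:Z}
Z=-Y_T\text{ on }I,\qquad Z=Y_S\text{ on }J.
\end{equation}

\emph{Step 1: $\cyc(S)\subseteq\cl(T)$ and $\cyc(T)\subseteq\cl(S)$.}
The supports of the vector $X_S$ and the covector $X_T^*$ can meet only in $S\sm T$, and both equal $\Ocal$ at any common element. By orthogonality the supports are disjoint. The second inclusion is symmetric.

\emph{Step 2: $\cyc(S)\subseteq T$ and $\cyc(T)\subseteq S$.}
Suppose not. Let $h$ be the least element such that either $h\in S\sm I$ and $C(I,h)\not\subseteq T$, or $h\in T\sm J$ and $C(J,h)\not\subseteq S$. By symmetry, assume the former. If $x<h$ is in $S\sm I$, then it is the largest element of a circuit contained in $T$, so $x\in T\sm J$. The converse holds in the same way. Therefore
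\begin{equation}\label{eq:below}
\text{an element $x<h$ of $S\cap T$ lies in $I$ if and only if it lies in $J$.}
\end{equation}

Let $C=\sigma(C(I,h))$. An element $e\in\underline C\sm T$ lies in no $C(I,x)$ with $x\in S\sm I$ and $x<h$. So $\Ocal(e)=-C(e)$ by Lemma~\ref{lem:X}. By Step 1 and Lemma~\ref{lem:Y}, also $\Ocal(e)=Y_T(e)$. Together with \eqref{eq:below}, this gives
\begin{equation}\label{eq:C}
Y_T=-C\text{ on }\underline C\sm T,\qquad Y_T=0\text{ on }(\underline C\cap T)\sm h.
\end{equation}
By Lemma~\ref{lem:Y}, $Y_T$ agrees with $C$ somewhere on $\underline C$. Hence $h\in T\sm J$ and $Y_T(h)=C(h)$. Let $C'=\sigma(C(J,h))$, so that $C'(h)=Y_T(h)=C(h)$. The argument for \eqref{eq:C}, with $S$ and $T$ exchanged, gives
\begin{equation}\label{eq:C'}
Y_S=-C'\text{ on }\underline{C'}\sm S,\qquad Y_S=0\text{ on }(\underline{C'}\cap S)\sm h.
\end{equation}

By \eqref{eq:Z} and \eqref{eq:C}, at each element of $\underline C\sm h$ the covector $Z$ is zero or agrees with $C$, and it agrees with $C$ on the nonempty set $\underline C\sm T$. Orthogonality gives $Z(h)=-C(h)=-C'(h)$. By \eqref{eq:Z} and \eqref{eq:C'}, at each element of $\underline{C'}\sm h$ it is zero or agrees with $-C'$. So $Z$ is not orthogonal to $C'$, a contradiction.

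\emph{Step 3.}
By Step 2, $S$ and $T$ contain the same circuits, so $S\sm I=T\sm J$. In particular $S\sm T\subseteq I$ and $T\sm S\subseteq J$. For $h\in S\sm I$ we have $C(I,h)\sm h\subseteq I\cap J$. Thus $I\cap J$ spans $S\cap T$, and $Z$ vanishes on $S\cap T$. The dual of Step 2 says that $T\subseteq\cl(S)$ and $S\subseteq\cl(T)$. Now \eqref{eq:Z} and Lemma~\ref{lem:Y} give
\[
Z=0\text{ on }S\cap T,\qquad Z=-\Ocal\text{ on }S\sm T,\qquad Z=\Ocal\text{ on }T\sm S.
\]
The same reasoning for $M^*$, $E\sm S$ and $E\sm T$ produces a vector $Z^*$ of $M$ with
\[
Z^*=0\text{ outside }S\cup T,\qquad Z^*=\Ocal\text{ on }S\sm T,\qquad Z^*=-\Ocal\text{ on }T\sm S.
\]
The supports of $Z$ and $Z^*$ meet exactly in $S\triangle T\neq\emptyset$, where $Z^*=-Z$. This contradicts orthogonality.
\end{proof}

Since $\Acal(\sigma)$ shatters no circuit, Theorem~\ref{thm:A} and Pajor's inequality give the following.

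\begin{corollary}\label{cor:ample}
For a lifting signature $\sigma$ of $M$, the class $\Acal(\sigma)$ is ample, and it shatters exactly the independent sets of $M$.
\end{corollary}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\alpha(M,N)=|\Acal(\sigma)\cap\Acal(\sigma^*)|$. We use induction on $|E|$, the case $E=\emptyset$ being trivial. Fix $e\in E$. The signature $\sigma$ restricts to a signature $\sigma\sm e$ of $M\sm e$. If $e$ is not a loop of $M$, each circuit of $M/e$ is $C\sm e$ for a unique circuit $C$, which defines $\sigma/e$. Cocircuit signatures pass to minors dually.

For an orientation $x$ of $E\sm e$, let $a(x)$ and $a^*(x)$ be the numbers of its extensions in $\Acal(\sigma)$ and in $\Acal(\sigma^*)$. If $a(x)=a^*(x)=1$, these two extensions are different. Indeed, otherwise a signed circuit of $M$ and a signed cocircuit of $N$, both containing $e$, would conform to the remaining extension, contradicting orthogonality. Hence
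\[
\alpha(M,N)=\#\{x:a(x)\ge1,\ a^*(x)=2\}+\#\{x:a(x)=2,\ a^*(x)\ge1\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:imp}
\begin{aligned}
a(x)\ge1&\implies x\in\Acal(\sigma\sm e),\\
a(x)=2&\implies e\text{ is not a loop of }M\text{ and }x\in\Acal(\sigma/e),
\end{aligned}
\end{equation}
and dually for $a^*$. Therefore
\begin{equation}\label{eq:rec}
\alpha(M,N)\le\alpha(M\sm e,N\sm e)+\alpha(M/e,N/e),
\end{equation}
where the first term is omitted if $e$ is a coloop of $N$, and the second if $e$ is a loop of $M$. The number $|\Bcal(M,N)|$ satisfies the same recursion with equality. This proves the inequality.

If $\sigma$ comes from $\widetilde M$, then $\sigma\sm e$ and $\sigma/e$ come from $\widetilde M\sm e$ and $\widetilde M/e$. Every tope of $\widetilde M\sm e$ extends to a tope of $\widetilde M$, and every tope of $\widetilde M/e$ extends to two. By \eqref{eq:tope}, the implications \eqref{eq:imp} are then equivalences. So for a lifting and an extension signature \eqref{eq:rec} is an equality, and $\alpha(M,N)=|\Bcal(M,N)|$.

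Conversely, assume $\alpha(M,N)=|\Bcal(M,N)|$. By \eqref{eq:rec}, this equality persists when we delete a non-coloop of $N$ or contract a non-loop of $M$. Suppose that $\sigma$ is not a lifting signature, and take $X$ and $1,2,3$ as in Lemma~\ref{lem:LV}. Contract the independent set $X$, and then delete all elements except $1,2,3$. No coloop is deleted, since $\{1,2,3\}$ spans $M/X$ and hence $N/X$. In the resulting pair the cyclic signature has only two compatible orientations, while all three singletons are independent and spanning. This is a contradiction. The argument for $\sigma^*$ is dual.
\end{proof}

\section{Relation with Factorization of Strong Maps}\label{sec:factor}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
The identity $K\to K$ tiles by Theorem~\ref{thm:A}. So it suffices to show that if $M_1\to N_1$ tiles, on a ground set $E\sqcup p$, then so does $M_1\sm p\to N_1/p$.

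Let $\sigma$ be a lifting signature of $M_1\sm p$ and $\sigma^*$ an extension signature of $N_1/p$. Extend them to $M_1$ and $N_1$ by making $p$ positive in every chosen circuit or cocircuit that contains it. By Lemma~\ref{lem:Santos} and its dual, this gives a lifting signature $\sigma_1$ and an extension signature $\sigma_1^*$. Let $\psi_1$ be a tiling adapted to them. For $S\subseteq E$, exactly one $S'\in\{S,S\cup p\}$ has $\psi_1(S')(p)=+$. Put $\psi(S)=\psi_1(S')|_E$. This is a tiling, because $\psi_1(S')$ and $\psi_1(T')$ agree at $p$.

If $\psi(S)\in\Acal(\sigma)$, then $\psi_1(S')=(\psi(S),+)\in\Acal(\sigma_1)$. So $S'$ is independent in $M_1$, and $S$ is independent in $M_1\sm p$. The converse follows by counting, using Corollary~\ref{cor:ample}. Spanning sets are handled dually.
\end{proof}

For the obstruction we need only the middle part of a tiling.

\begin{definition}
A non-clashing map $\psi$ on $\Bcal(M,N)$ is \emph{admissible} for $(\sigma,\sigma^*)$ if, for every $S\in\Bcal(M,N)$, all orientations that agree with $\psi(S)$ outside $S$ are in $\Acal(\sigma)$, and all orientations that agree with $\psi(S)$ on $S$ are in $\Acal(\sigma^*)$.
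\end{definition}

If $\psi$ is a tiling adapted to a lifting and an extension signature, then $\Ocal\mapsto\psi^{-1}(\Ocal)$ and $\Ocal\mapsto E\sm\psi^{-1}(\Ocal)$ are representation maps of $\Acal(\sigma)$ and $\Acal(\sigma^*)$. By Lemma~\ref{lem:faces}(3), $\psi$ restricts to an admissible map.

In the next two statements, $M\to N$ is a strong map between uniform oriented matroids of ranks $r$ and $r-2$ on $n$ elements. Thus $\Bcal(M,N)$ consists of the sets of size $r-2$, $r-1$ or $r$. An \emph{intermediate} is a uniform oriented matroid $L$ of rank $r-1$ with $M\to L\to N$.

\begin{lemma}\label{lem:middle}
Let $\varphi$ be a non-clashing map on $\Bcal(M,N)$ such that:
\begin{enumerate}
\item[(a)] if $|S|<r$, setting $\varphi(S)$ to zero on $S$ gives a covector of $M$;
\item[(b)] if $|S|=r$, setting $\varphi(S)$ to zero outside $S$ gives a vector of $N$.
\end{enumerate}
Then an intermediate exists.
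\end{lemma}

\begin{proof}
For $|S|=r-1$, the covector in (a) is a signed cocircuit $\tau(S)$. This defines a cocircuit signature $\tau$ of $M$. Suppose that it is not an extension signature. By Lemma~\ref{lem:LV}, after reorienting, some $\tau(R\cup1)$, $\tau(R\cup2)$, $\tau(R\cup3)$ restrict on $1,2,3$ to $(0,+,-)$, $(-,0,+)$, $(+,-,0)$. Then $(+,+,+)$ is a signed circuit of $M/R$, so by (a) $\varphi(R)$ is not constant on $1,2,3$. By cyclic symmetry we may assume $\varphi(R)(1)=+$ and $\varphi(R)(2)=-$. As $\varphi$ is non-clashing, $\varphi(R\cup1)(1)=-$ and $\varphi(R\cup2)(2)=+$. Now $\varphi(R\cup1)$ and $\varphi(R\cup2)$ both equal $(-,+)$ on $1,2$, a contradiction.

So $\tau$ defines a generic extension $M'$ of $M$ by an element $f$. Then $L=M'/f$ is uniform of rank $r-1$, and $M\to L$. Let $|T|=r$, and let $X$ be the signed circuit of $M'$ on $T\cup f$ with $X(f)=+$. For $e\in T$, orthogonality with $(\tau(T\sm e),+)$ gives
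\[
X(e)=-\varphi(T\sm e)(e)=\varphi(T)(e).
\]
By (b), every signed circuit of $L$ is a vector of $N$. Hence $L\to N$.
\end{proof}

\begin{proposition}\label{prop:blow}
Suppose that $M$ and $N$ are realizable. Then there is a series-parallel extension $\wh M\to\wh N$, with a lifting signature $\sigma$ of $\wh M$ and an extension signature $\sigma^*$ of $\wh N$, such that the following holds. If $(\sigma,\sigma^*)$ has an admissible map, then $M\to N$ has an intermediate.
\end{proposition}

\begin{proof}
Being uniform, $M$ and $N$ have rational realizations. Let $V,W\subseteq\R^E$ be rational subspaces whose sign vectors are the covectors of $M$ and the vectors of $N$, respectively. No linear relation between $V$ and $W$ is assumed.

\emph{Two random vectors.}
Fix an integer $q>n2^n$. All coefficients below are independent and uniform in $\{1,\dots,q\}$. Choose an integer vector of $V$ supported on each cocircuit of $M$, and let $z\in V$ be a random linear combination of these vectors. Let $I$ be a finite set of integers containing all possible entries of $z$, and put
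\[
W'=\Big\{w\in\R^{E\times I}:\Big(\sum_iw_{ei}\Big)_{e\in E}\in W\Big\}.
\]
For each circuit $C$ of $N$ and each map $\iota:C\to I$, choose an integer vector of $W'$ with support $\{(e,\iota(e)):e\in C\}$. Let $w\in W'$ be a random linear combination of these vectors, and let $J$ be a finite set of integers containing all possible entries of $w$.

\emph{The extension and its signatures.}
These depend on $I$ and $J$, but not on the values of $z$ and $w$. In both $M$ and $N$, replace each $e$ by parallel copies $(e,i)$, $i\in I$. Then replace each $(e,i)$ by a \emph{branch} of series copies $(e,i,j)$, $j\in J$. This gives $\wh M$ and $\wh N$ on $\wh E=E\times I\times J$. A signed circuit of $\wh M$ either consists of two branches over the same element, with opposite signs, or arises from a signed circuit of $M$ by choosing a branch over each element. Both kinds are vectors of $\wh N$, so $\wh M\to\wh N$.

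Consider the affine subspaces of $\R^{\wh E}$
\begin{align*}
A&=\Big\{u:\text{for some }v\in V,\ \sum_ju_{eij}=v_e-i\text{ for all }e,i\Big\},\\
A^*&=\big\{y:\text{for some }\eta\in W',\ y_{eij}=\eta_{ei}-j\text{ for all }e,i,j\big\}.
\end{align*}
Their linear parts realize the covectors of $\wh M$ and the vectors of $\wh N$. Write $A=b+\wh V$, and let $b'$ be a generic point very close to $b$. Let $\sigma$ choose the sign vectors of the support-minimal $c\in\wh V^\perp$ with $\langle c,b'\rangle>0$. This is a lifting signature. Define the extension signature $\sigma^*$ of $\wh N$ from $A^*$ in the same way.

Let $\psi$ be admissible. For each $U\in\Bcal(\wh M,\wh N)$ there is a point $u(U)\in A$ that vanishes on $U$ and whose nonzero entries have the signs of $\psi(U)$. Otherwise Farkas' lemma gives $c\in\wh V^\perp$ with $\langle c,b\rangle<0$ whose nonzero entries outside $U$ have the signs of $\psi(U)$. By conformal decomposition we may take $c$ support-minimal, and then its sign vector is the opposite of a chosen circuit, contradicting admissibility. Dually, there is a point $y(U)\in A^*$ that vanishes outside $U$ and whose nonzero entries have the signs of $\psi(U)$. Fix these points, with the corresponding $v(U)\in V$ and $\eta(U)\in W'$, for every $U$.

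\emph{A random copy of $E$.}
For $e\in E$ put $\hat e=(e,z_e,w_{e,z_e})$. For $S\in\Bcal(M,N)$ put
\[
\wh S=\{(e,i,j):j\neq w_{ei}\}\cup\{\hat e:e\in S\}.
\]
This set contains the whole of the branches $(e,z_e)$ with $e\in S$, and misses one element of every other branch. So $\wh S\in\Bcal(\wh M,\wh N)$. Define $\varphi(S)(e)=\psi(\wh S)(\hat e)$. Since $\wh S\triangle\wh T=\{\hat e:e\in S\triangle T\}$, the map $\varphi$ is non-clashing. We show that it satisfies (a) and (b) of Lemma~\ref{lem:middle} with positive probability.

Let $|S|<r$. In the branch $(e,z_e)$, the point $u(\wh S)$ vanishes except possibly at $\hat e$. Hence
\[
\big(u(\wh S)_{\hat e}\big)_{e\in E}=v(\wh S)-z\in V.
\]
This vector vanishes on $S$, and its nonzero entries have the signs of $\varphi(S)$. So (a) holds for $S$ unless $v(\wh S)_e=z_e$ for some $e\notin S$. Given $e\notin S$, take a cocircuit of $M$ that contains $e$ and avoids $S$, and fix all random coefficients except the one of this cocircuit. As it varies, $\wh S$ stays the same while $z_e$ takes $q$ distinct values. So $v(\wh S)_e=z_e$ has probability at most $1/q$.

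Let $|S|=r$. Since $y(\wh S)$ vanishes outside $\wh S$, the vector $\eta(\wh S)-w\in W'$ is supported on $\{(e,z_e):e\in S\}$. Summing over $i$, we get
\[
\big(y(\wh S)_{\hat e}\big)_{e\in E}=\big(\eta(\wh S)_{e,z_e}-w_{e,z_e}\big)_{e\in E}\in W.
\]
So (b) holds for $S$ unless $\eta(\wh S)_{e,z_e}=w_{e,z_e}$ for some $e\in S$. Given $e\in S$, take a circuit $C\subseteq S$ of $N$ containing $e$. Fix $z$, and fix all coefficients of $w$ except the one for $C$ and $\iota=z|_C$. As it varies, $w$ changes only on branches contained in $\wh S$. So $\wh S$ stays the same while $w_{e,z_e}$ takes $q$ distinct values. Again the probability is at most $1/q$.

There are at most $n2^n<q$ pairs $(S,e)$. Hence (a) and (b) hold for some $z$ and $w$, and Lemma~\ref{lem:middle} applies.
\end{proof}

The following example is Wu's \cite{Wu}. He shows with a computer search that $n=8$ suffices. We give a short proof for large $n$, so that our results do not depend on that search.

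\begin{lemma}\label{lem:Wu}
For even $n$, let $M$ be the alternating oriented matroid of rank $4$ for the order $1,2,\dots,n$, and let $N$ be the alternating oriented matroid of rank $2$ for the order $2,1,4,3,\dots,n,n-1$. Then $M\to N$ is a strong map between uniform realizable oriented matroids. For large $n$ it has no intermediate.
\end{lemma}

\begin{proof}
The topes of an alternating oriented matroid of rank $r$ are the orientations with at most $r-1$ sign changes. So every tope of $N$ is a tope of $M$. Eliminating between adjacent topes shows that every signed cocircuit of $N$ is a covector of $M$. Thus $M\to N$.

Let $L$ be an intermediate, and let $\chi\{i,j,k\}$ be the value of its chirotope on the increasing arrangement of $i,j,k$. Take $k_1<k_2<k_3$ outside $\{i,j\}$. The signed cocircuit of $L$ vanishing on $\{i,j\}$ is orthogonal to the alternating circuit of $M$ on $\{i,j,k_1,k_2,k_3\}$. Up to a global sign, their product at $k_t$ is $(-1)^t\chi\{i,j,k_t\}$. Hence
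\begin{equation}\label{eq:convex}
\chi\{i,j,k_1\}=\chi\{i,j,k_3\}\implies\chi\{i,j,k_2\}=\chi\{i,j,k_1\}.
\end{equation}
By Ramsey's theorem, for large $n$ there are odd numbers $h_1<\dots<h_5$ on whose triples $\chi$ is constant. Put $p=h_3+1$. Applying \eqref{eq:convex} to $h_2<p<h_4$ and each pair in $\{h_1,h_3,h_5\}$, we see that $\chi$ is constant on the triples of $h_1<h_3<p<h_5$. So $L$ has the signed circuit $(+,-,+,-)$ on these elements. In the order of $N$ it reads $(+,+,-,-)$, so it conforms to a tope of $N$. This contradicts $L\to N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2) and (3)]
Part (3) follows from Proposition~\ref{prop:blow} and Lemma~\ref{lem:Wu}.

For (2), if $M\to N$ factors through $K$, then each series-parallel extension factors through the same extension of $K$, and tiles by (1). Conversely, if all of them tile, Proposition~\ref{prop:blow} gives an intermediate $L=M'/f$, where $M'\sm f=M$. Strong maps of rank difference one factor \cite{RZ}, so $L=L'\sm f'$ and $N=L'/f'$ for some $L'$, which is uniform. Lemma~\ref{lem:Santos} gives $K$ with $K\sm f'=M'$ and $K/f=L'$. Then $M=K\sm\{f,f'\}$ and $N=K/\{f,f'\}$.
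\end{proof}

\begin{remark}
We do not know whether the equivalence in Theorem~\ref{thm:C}(2) holds without the assumptions of uniformity, realizability and rank difference two.
\end{remark}

\section{Relation to Representation Maps of Ample Classes}\label{sec:ample}

We first show that a positive answer to the question of \cite{CCMW} would imply a relative version of itself.

\begin{lemma}\label{lem:relative}
Let $\emptyset\neq\Lcal\subseteq\Kcal$ be ample classes. There is an ample class $\wh\Kcal$ such that, if $\wh\Kcal$ has a representation map, then $\Kcal$ has a representation map $\rho$ with $\rho(\Lcal)=\Sh(\Lcal)$.
\end{lemma}

\begin{proof}
Put $\ell=|\Lcal|$ and $k=\ell+1$. Take disjoint copies $E_1,\dots,E_k$ of $E$ and new elements $t_1,\dots,t_k$. Let $\epsilon_0$ be negative on all $t_i$, and let $\epsilon_i$ be positive on $t_i$ only. Define
\[
\wh\Kcal=\big(\Lcal^k\times\{\epsilon_0\}\big)\cup\bigcup_{i=1}^k\big(\Lcal^{i-1}\times\Kcal\times\Lcal^{k-i}\times\{\epsilon_i\}\big).
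\]
It has $\ell^k+k\ell^{k-1}|\Kcal|$ members. A shattered set contains at most one $t_i$. If it contains one, then its intersection with every $E_j$ is in $\Sh(\Lcal)$, so there are at most $k\ell^k$ such sets. If it contains none, then these intersections are in $\Sh(\Kcal)$, and at most one is outside $\Sh(\Lcal)$. So there are at most $\ell^k+k\ell^{k-1}(|\Kcal|-\ell)$ such sets. The two bounds add up to $|\wh\Kcal|$, and $\wh\Kcal$ is ample.

Let $\hat\rho$ be a representation map of $\wh\Kcal$. For some $i$, at most $\ell^k/k<\ell^{k-1}$ of the members $c\in\Lcal^k\times\{\epsilon_0\}$ have $t_i\in\hat\rho(c)$. So we can fix members of $\Lcal$ on all $E_j$ with $j\neq i$, such that none of the corresponding $\ell$ members $c$ has $t_i\in\hat\rho(c)$. Fix also $t_j=-$ for $j\neq i$. By Lemma~\ref{lem:faces}(1) we obtain a representation map $\rho'$ of
\[
(\Lcal\times\{-\})\cup(\Kcal\times\{+\}),
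\]
a class on $E_i\cup t_i$, with $t_i\notin\rho'(d,-)$ for all $d\in\Lcal$. By Lemma~\ref{lem:faces}(2), $t_i\in\rho'(d,+)$. As this set is shattered, $\rho'(d,+)\cap E_i\in\Sh(\Lcal)$. Restricting to the face $t_i=+$ gives a representation map of $\Kcal$ that sends $\Lcal$ into $\Sh(\Lcal)$, and hence onto it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Proposition~\ref{prop:blow} and Lemma~\ref{lem:Wu}, there is a strong map $M\to N$, with $N$ of positive rank, carrying a lifting signature $\sigma$ and an extension signature $\sigma^*$ that have no admissible map. Put
\[
\Kcal=\Acal(\sigma),\qquad\Lcal=\Acal(\sigma)\sm\Acal(\sigma^*).
\]
By Corollary~\ref{cor:ample}, $\Kcal$ is ample and shatters exactly the independent sets of $M$. If $S$ spans $N$, then by the dual of Proposition~\ref{prop:cube} all orientations with a certain restriction to $S$ lie in $\Acal(\sigma^*)$. So $\Sh(\Lcal)\subseteq\Sh(\Kcal)\sm\Bcal(M,N)$. By Theorem~\ref{thm:B}, the latter family has $|\Lcal|$ members. Thus $\Lcal$ is ample, with $\Sh(\Lcal)=\Sh(\Kcal)\sm\Bcal(M,N)$. It is nonempty because $\emptyset$ does not span $N$.

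Suppose that the class $\wh\Kcal$ of Lemma~\ref{lem:relative} has a representation map. Take $\rho$ as in that lemma and put $\psi=\rho^{-1}$. We claim that $\psi$ is admissible on $\Bcal(M,N)$, which is the desired contradiction. By Lemma~\ref{lem:faces}, only the condition on $\sigma^*$ needs proof.

Let $S\in\Bcal(M,N)$. The orientations $\psi(U)$ with $U\subseteq S$ have distinct restrictions to $S$. Those with $U\in\Sh(\Lcal)$ lie in $\Lcal$, and by counting their restrictions exhaust $\Lcal|_S$. Hence $\psi(S)|_S\notin\Lcal|_S$.

Now suppose that $X=-\sigma^*(D)$ agrees with $\psi(S)$ on $D\cap S$, for some cocircuit $D$ of $N$. Put $\Ocal=X\circ\psi(S)$, so that $\Ocal\notin\Acal(\sigma^*)$. A signed circuit of $M$ that conforms to $\Ocal$ is disjoint from $D$ by orthogonality, and so it conforms to $\psi(S)\in\Acal(\sigma)$. Therefore $\Ocal\in\Lcal$. But $\Ocal|_S=\psi(S)|_S$, a contradiction. This proves the claim.
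\end{proof}

\begin{remark}
The class $\wh\Kcal$ is very large, and we have not tried to reduce its size or its VC-dimension. Theorem~\ref{thm:D} rules out representation maps as a general source of optimal unlabeled compression schemes for ample classes. It does not rule out such schemes of other kinds.
\end{remark}

\end{document}
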